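# Constant-free equilibration on edge patches for the curl–curl problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** For Nédélec approximations of the curl–curl problem we construct an exactly equilibrated magnetic field whose restriction to a tetrahedron depends only on the tetrahedra sharing an edge with it. The resulting error bound has constant one on domains of any topology, for every admissible $L^2$ current. It is locally efficient on edge patches, uniformly in the polynomial degree. It is also robust in the permeability under a quasi-monotonicity condition around edges, with no condition at vertices. The field has an integrable singularity at mesh vertices. We prove that such a singularity is necessary and that edge neighbours cannot be replaced by face neighbours. We also answer a question of Chaumont-Frelet on the constant in his estimator.

## 1. Introduction

Chaumont-Frelet [1, Theorem 5.5] used problems on edge patches to construct an estimator $\zeta$ with

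$$\|\operatorname{curl}(A-A_h)\|\le C_{L,\Omega}\,\zeta .$$

Its indicator on a tetrahedron $K$ is bounded by the error on the edge neighbours of $K$, up to data oscillation. This bound is *$p$-robust*: its constant does not depend on the polynomial degree. The factor $C_{L,\Omega}$ comes from a global regular decomposition and is not computable in general. He asked whether it is needed [1, Remark 5.2].

**Previous results.** The best results known to us are of three kinds.

* *Bounds with a domain constant.* The edge-patch estimators of [1] and of Chaumont-Frelet, Ern and Vohralík [2] are $p$-robust but contain a regular decomposition constant. Li's $p$-robust estimators [8] also use regular decompositions. They are guaranteed on convex domains or for certain boundary conditions.
* *Bounds with constant one, on vertex patches.* Following [5, 6], Gedicke, Geevers, Perugia and Schöberl [7] obtained constant one for piecewise polynomial currents on simply connected domains. Their $p$-robust efficiency bound involves all vertex neighbours, and its constant depends on the permeability. Chaumont-Frelet and Vohralík [4] treat general topology and mixed boundary conditions, using several stages on vertex patches. They use a regular decomposition constant for the data oscillation.
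* *Jumping coefficients.* Contrast-robust estimates with generic reliability constants are proved under structural assumptions in [9, 10]. An edge-patch quasi-monotonicity condition appears in [9]. For scalar interface problems, Li [11] showed that local estimators cannot be robust for arbitrary coefficients.

**New results.** Theorem 1 gives constant one and $p$-robustness with the edge-patch locality of [1]. It has no unknown constant in the data oscillation, and it is contrast-robust under an edge condition alone. Theorem 2 shows that piecewise polynomial equilibrated fields, such as those of [4–7], can have neither this locality nor this robustness. Theorem 3 shows that, for the estimator of [1] itself, $C_{L,\Omega}$ can be replaced by a shape-regularity constant, but not by one.

The main new tool is an explicit formula that glues independent edge-patch fields into one equilibrated field. Several ingredients are borrowed. The sweep around an edge is from [2], and the recovery of scalar potentials is in the spirit of [6, 7]. Rational cut-off functions controlled by Hardy's inequality occur in the bubble transform of Falk and Winther [12]. The Poincaré map is used as in [13].

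## 2. Setting and results

Let $\Omega\subset\mathbb R^3$ be a Lipschitz polyhedron with a conforming tetrahedral mesh. Its boundary is split into unions of mesh faces $\Gamma_D$ and $\Gamma_N$, with a Lipschitz interface. Either part may be empty. Put

$$V=\{v\in H(\operatorname{curl},\Omega): v\times n=0\text{ on }\Gamma_D\}.$$

Smooth fields vanishing on $\Gamma_D$ are dense in $V$ [14].

For a tetrahedron $K$, let $h_K$ be its diameter, $\rho_K$ the diameter of its inscribed ball, and $\kappa_K=h_K/\rho_K$. Let $h$ be the function equal to $h_K$ on $K$. The letter $C$ denotes constants depending only on $\max_K\kappa_K$. We write $\lambda_a$ for the hat function of a vertex $a$, $\langle u\rangle_S$ for the mean of $u$ over $S$, and $\mathcal N_p=\mathcal P_p^3+x\times\mathcal P_p^3$ for the Nédélec space.

The permeability $\mu>0$ is constant on each tetrahedron, and $\|v\|_{\mu,S}=\|\mu^{1/2}v\|_{L^2(S)}$. The current $J\in L^2(\Omega)^3$ is *admissible*, meaning orthogonal to the curl-free fields in $V$. Let $A\in V$ and $H=\mu^{-1}\operatorname{curl}A$ satisfy

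$$(H,\operatorname{curl}v)=(J,v)\qquad\forall v\in V. \tag{1}$$

A field $\sigma\in L^2(\Omega)^3$ is *equilibrated* if it satisfies (1) in place of $H$. Equivalently, $\operatorname{curl}\sigma=J$ and $\sigma\times n=0$ on $\Gamma_N$.

For an edge $e=[a,b]$, let $\mathcal T_e$ be the set of tetrahedra containing $e$ and $\omega_e$ the open patch they cover. Let $\Gamma_e$ be the union of the Neumann faces containing $e$. Put $\psi_e=\lambda_a\nabla\lambda_b-\lambda_b\nabla\lambda_a$. Call $e$ *free* if it lies in no Dirichlet face.

Let $A_h\in V$, $H_h=\mu^{-1}\operatorname{curl}A_h$ and $E=H-H_h$. As in [1], we assume only that $A_h|_K\in\mathcal N_{p_e}$ for $K\in\mathcal T_e$, with arbitrary degrees $p_e\ge0$, and that

$$(E,\operatorname{curl}\psi_e)=0\qquad\text{for every free edge }e. \tag{2}$$

**Sweeps.** Define a graph $\mathcal G_e$ whose nodes are the tetrahedra of $\mathcal T_e$, together with a node $\infty$ if $\Gamma_e\neq\emptyset$. Its arcs are the non-Dirichlet faces containing $e$. An interior face joins its two tetrahedra, and a Neumann face joins its tetrahedron to $\infty$. Thus $\mathcal G_e$ is a cycle if $e$ is free, and a path otherwise.

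A *sweep* is an ordering of the nodes that starts with $\infty$ if it is present, and in which each later node is adjacent to an earlier one. Fix a sweep for each edge. If $K_1,\dots,K_n$ are its tetrahedra in order, put

$$\omega_{e,K_i}=K_1\cup\dots\cup K_i,\qquad Q_e=\max_{j\le i}\frac{\mu_{K_i}}{\mu_{K_j}}.$$

Call $\mu$ *quasi-monotone around $e$* if every set of nodes $\{\mu\ge t\}$ is connected, where $\mu_\infty=\infty$. In that case, always choosing an available node with largest $\mu$ gives $Q_e=1$. The condition holds for constant $\mu$, and at any interior edge where at most three material sectors meet.

**Data approximation.** Let $J_e\in H(\operatorname{div},\omega_e)$ be a divergence-free piecewise polynomial of degree at most $p_e$ with $J_e\cdot n=0$ on $\Gamma_e$. Put $\operatorname{osc}_e=\|h(J-J_e)\|_{\mu,\omega_e}$. Any such $J_e$ is allowed, and the default is the minimizer of $\operatorname{osc}_e$. Finally, define the explicit numbers

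$$\Lambda_{e,K}=1+12\kappa_K+\frac{2}{\rho_K}\Big(\sum_{T\subset\omega_{e,K}}h_T^2\frac{|K|}{|T|}\Big)^{1/2}\le C. \tag{3}$$

**Theorem 1.** The field $\sigma$ constructed in Sections 4 and 5 is equilibrated. The indicators $\eta_K=\|\sigma-H_h\|_{\mu,K}$ have the following properties.

1. *Constant-free bound:*
$$\|E\|_{\mu,\Omega}^2\le\sum_K\eta_K^2 .$$
2. *Local efficiency:* with $C$ independent of the degrees, of $\mu$ and of $\Omega$,
$$\eta_K\le C\sum_{e\subset K}Q_e^{1/2}\big(\|E\|_{\mu,\omega_e}+\operatorname{osc}_e\big).$$
3. *Locality:* for the default $J_e$, the field $\sigma|_K$ is a linear function of the restriction of $(J,H_h)$ to $\bigcup_{e\subset K}\omega_e$. Given the $J_e$, the only problems to be solved are six Nédélec minimizations on each single tetrahedron.
4. *Exact evaluation:* if $J=J_e$ on every patch, then $\eta_K^2$ is a sum of twelve integrals of polynomials. For general $J$, if all $J_e$ are restrictions of one field $J_h$, then
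$$\eta_K\le\eta_K^0+2\mu_K^{1/2}\sum_{e\subset K}\Lambda_{e,K}\|h(J-J_h)\|_{\omega_{e,K}},$$
where $(\eta_K^0)^2$ is such a sum.

For the next theorem, fix any $p\ge0$. The domain is a cube with $\Gamma_N=\partial\Omega$. The current $J$ ranges over admissible piecewise polynomials of degree at most $p+3$, and $A_h$ is a Galerkin solution of degree $p$. A *rule* is any map, linear or not, assigning an equilibrated field to $(J,A_h)$. *Effectivity* means estimator divided by error.

**Theorem 2.** There is a mesh on which (a)–(c) hold.

* **(a)** There is no rule for which each $\sigma|_K$ depends only on the data on $K$ and its face neighbours.
* **(b)** If each $\sigma|_K$ depends only on the data on $\bigcup_{e\subset K}\omega_e$, then the rule produces a field outside $L^3(\Omega)^3$. In particular, its fields cannot all be piecewise polynomial.
* **(c)** There are a current $J$ and permeabilities $\mu_M$ with values in $\{1,M\}$, $M\ge1$, quasi-monotone around every edge, with the following property. For each $q$, every equilibrated piecewise polynomial field of degree at most $q$ gives effectivity at least $c_qM^{1/2}$, where $c_q>0$.

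Moreover, the edge condition cannot be dropped:

* **(d)** For each $\ell$ there is a mesh, with shape regularity independent of $\ell$, on which no $\ell$-local estimator has effectivity bounded above and below uniformly in $\mu$. Here $\ell$-local means that each indicator depends only on $(\mu,J,A_h)$ within $\ell$ layers of its element, and vanishes when $J$ and $A_h$ vanish there.

Part (d) is a curl–curl counterpart of [11].

Finally, let $\mu=1$ and let $u^1,u^2,u^3$ be the canonical basis of $\mathbb R^3$. Suppose $S^k\in H(\operatorname{div},\Omega)$ satisfies $S^k\cdot n=0$ on $\Gamma_N$ and $\int_K(J_k-\operatorname{div}S^k)=0$ for all $K$. Put

$$\zeta_K^2=\sum_{k=1}^3\Big(\|S^k+u^k\times\operatorname{curl}A_h\|_K+\frac{h_K}{\pi}\|J_k-\operatorname{div}S^k\|_K\Big)^2,\qquad \zeta^2=\sum_K\zeta_K^2 .$$

The estimator of [1, Theorem 5.5] is $\zeta$ for a particular choice of the $S^k$.

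**Theorem 3.** We have $\|\operatorname{curl}(A-A_h)\|\le C\zeta$, with $C$ depending only on shape regularity. For the estimator of [1], $C$ cannot be replaced by $1$ or by any absolute constant, even for convex $\Omega$ with $\Gamma_D=\partial\Omega$.

## 3. Tools

We use three known results on a single tetrahedron $K$. Here $\Sigma$ is a possibly empty union of faces of $K$.

**(T1)** [3, Theorem 2]. Let $y\in H(\operatorname{curl},K)$ with $\operatorname{curl}y\in\mathcal P_p^3$. Suppose its tangential trace on $\Sigma$ is that of an element of $\mathcal N_p$. Then some $y_p\in\mathcal N_p$ has the same curl and the same tangential trace on $\Sigma$, and $\|y_p\|_K\le C\|y\|_K$.

**(T2)** (Regular decomposition [15], with scaling.) Let $v\in H(\operatorname{curl},K)$ with $v\times n=0$ on $\Sigma$. Then $v=w+\nabla z$, where $w\in H^1(K)^3$ and $z\in H^1(K)$ vanish on $\Sigma$, and $\|\nabla w\|_K\le C\|\operatorname{curl}v\|_K$. We need this only for Theorem 3.

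**(T3)** [16]. For $u\in H^1(K)$, $\|u-\langle u\rangle_K\|_K\le (h_K/\pi)\|\nabla u\|_K$.

Edges have zero $H^1$-capacity, so tangential continuity and tangential boundary conditions can be checked face by face. We also use the following fact.

**(N)** Suppose an $H^1$ function on a tetrahedron or an edge patch has polynomial traces on two faces containing $e$. Then these traces agree on $e$.

Otherwise the function varies by a fixed amount on small circular arcs around a segment of $e$. Its Dirichlet integral is then at least $c\int_0^\delta dr/r=\infty$.

**Patch fields.** Let $X_e=\{y\in H(\operatorname{curl},\omega_e):y\times n=0\text{ on }\Gamma_e\}$. Let $\mathcal D_e$ be the space of smooth fields on $\overline{\omega_e}$ that vanish near the closure of $\partial\omega_e\setminus\Gamma_e$. For $y,j\in L^2(\omega_e)^3$,

$$y\in X_e\text{ and }\operatorname{curl}y=j\iff (y,\operatorname{curl}v)=(j,v)\quad\forall v\in\mathcal D_e. \tag{4}$$

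A *patch field* is a $\sigma_e\in X_e$ with $\operatorname{curl}\sigma_e=J$. The restriction of $H$ is one.

The patch $\omega_e$ is a simply connected Lipschitz domain. Hence a curl-free element of $X_e$ equals $\nabla\phi$ with $\phi\in H^1(\omega_e)$ constant on each face of $\Gamma_e$. By (N), we can take $\phi=0$ on $\Gamma_e$.

**Fan maps.** Let $e=[a,b]$ and $K=[a,b,c,d]$. Let $T_1,\dots,T_m\in\mathcal T_e$ be distinct, and label the two faces of each $T_j$ that contain $e$ as *entry* and *exit*. Divide $[c,d]$ equally by points $c=c_0,\dots,c_m=d$. Map $[a,b,c_{j-1},c_j]$ affinely onto $T_j$, fixing $a$ and $b$ and sending $[a,b,c_{j-1}]$ to the entry face.

Since $m\le C$, these affine maps and their inverses have derivatives bounded by $C$. Consecutive pieces agree on their interface whenever the exit face of $T_j$ is the entry face of $T_{j+1}$. If $[a,b,c]$ is itself the entry face of $T_1$, the map is the identity on it. The same holds for $[a,b,d]$ and the exit face of $T_m$.

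## 4. Gluing patch fields

### 4.1 A scalar partition of unity on edge patches

Split each tetrahedron $K$ into four corners $K^a=\{\lambda_a\ge\frac12\}$ and the central octahedron $O$. For an edge $e=[a,b]$ of $K$, put $s_e=2(\lambda_a+\lambda_b)-1$ and $s_e^+=\max(s_e,0)$. Define

$$\chi_e=\begin{cases}\lambda_b/(1-\lambda_a)&\text{on }K^a,\\ \lambda_a/(1-\lambda_b)&\text{on }K^b,\\ 0&\text{on the other two corners},\\ s_e^++\frac16\big(1-\sum_{e'\subset K}s_{e'}^+\big)&\text{on }O.\end{cases}$$

**Lemma 4.** The functions $\chi_e$ are nonnegative, locally Lipschitz away from the vertices, and sum to one on $K$. On a face $F$, $\chi_e$ vanishes unless $e\subset F$, and its values are the same from both sides of $F$. For $u\in H^1(K)$,

$$\|u\nabla\chi_e\|_K\le6\kappa_K\|\nabla u\|_K+6\rho_K^{-1}|K|^{1/2}|\langle u\rangle_K| . \tag{5}$$

In particular, $\chi_eu\in H^1(K)$.

*Proof.* The sum is one by inspection. Let $K=[a,b,c,d]$. Opposite edges have opposite $s_e$, so $\sum_e s_e^+=|s_{ab}|+|s_{ac}|+|s_{ad}|$. The eight sums $\pm s_{ab}\pm s_{ac}\pm s_{ad}$ are the functions $\pm(4\lambda_v-1)$, with $v$ a vertex. Hence $\sum_e s_e^+\le1$ on $O$, with equality on $\partial O$. This gives $\chi_e\ge0$.

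On the face $\{\lambda_a=\frac12\}$ of $O$ we get $\chi_{ab}=2\lambda_b$ and $\chi_{cd}=0$, matching the corner formula. On the face $\{\lambda_d=0\}$ of $O$ we get $\chi_{ab}=1-2\lambda_c$ and $\chi_{cd}=0$. By symmetry and the corner formulas, continuity and the statements about faces follow.

Next we prove a Hardy inequality. Let $t=1-\lambda_a$ and $X=(t^{-2}-1)(x-a)$. Then $X\cdot n=0$ on $\partial K$, $\operatorname{div}X=t^{-2}-3$, and $|X|\le h_K/t$. Integrate $\operatorname{div}(u^2X)$ for smooth $u$. The flux through small spheres about $a$ tends to zero, so

$$\|u/t\|_K^2\le3\|u\|_K^2+2h_K\|u/t\|_K\|\nabla u\|_K .$$

Therefore $\|u/t\|_K\le\sqrt3\|u\|_K+2h_K\|\nabla u\|_K$. By density, this holds on $H^1(K)$.

An affine function whose values on $K$ lie in an interval of length $\delta$ has gradient at most $\delta/\rho_K$. On $K^a$ we have

$$\nabla\chi_{ab}=t^{-1}(\nabla\lambda_b+\chi_{ab}\nabla\lambda_a). \tag{6}$$

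Since $0\le\lambda_b+\theta\lambda_a\le1$ for $\theta\in[0,1]$, this gives $|\nabla\chi_{ab}|\le1/(\rho_Kt)$. On $O$, the bound $|\nabla s_e|\le2/\rho_K$ gives $|\nabla\chi_e|\le7/(3\rho_K)$. Adding the contributions of $K^a$, $K^b$ and $O$, we obtain

$$\rho_K\|u\nabla\chi_e\|_K\le4h_K\|\nabla u\|_K+(2\sqrt3+\tfrac73)\|u\|_K .$$

Now (5) follows from (T3), because $2\sqrt3+\frac73<6$ and $4+6/\pi<6$. ∎

### 4.2 The gluing formula

Orient each non-Dirichlet face $F$ by a normal $n_F$ pointing from $K_F^-$ to $K_F^+$, with $K_F^+=\infty$ for Neumann faces. Let $w_F$ be the lowest-order Raviart–Thomas basis function with unit flux through $F$. On a tetrahedron $K=K_F^\mp$ it equals $\pm(x-x_{K,F})/(3|K|)$, where $x_{K,F}$ is the vertex opposite $F$.

Let $\phi\in H^1(\omega_e)$ vanish on $\Gamma_e$, and let $F$ be an arc of $\mathcal G_e$. Integration by parts gives

$$(\nabla\phi,w_F)=\langle\phi\rangle_{K_F^+}-\langle\phi\rangle_{K_F^-},\qquad\text{where }\langle\phi\rangle_\infty:=0. \tag{7}$$

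For each node of the sweep after the first, choose an arc joining it to an earlier node. These arcs form a spanning tree of $\mathcal G_e$. Given $r_e\in L^2(\omega_e)^3$, define numbers $m_e$ on the nodes by setting $m_e=0$ at the first node and

$$m_e(K_F^+)-m_e(K_F^-)=(r_e,w_F)\qquad\text{for each tree arc }F. \tag{8}$$

Let $r=(r_e)_{e\subset K}$ be six such fields whose differences are curl-free in $K$. Define $d_{e,K}\in H^1(K)$ by

$$\nabla d_{e,K}=r_e-\frac16\sum_{e'\subset K}r_{e'},\qquad\langle d_{e,K}\rangle_K=m_e(K).$$

The gluing operator is the linear map

$$\mathcal S_K(r)=\sum_{e\subset K}\big(\chi_e\,r_e+d_{e,K}\nabla\chi_e\big). \tag{9}$$

**Proposition 5.** For every such family,

$$\|\mathcal S_K(r)\|_K\le\sum_{e\subset K}\Lambda_{e,K}\|r_e\|_{\omega_{e,K}}. \tag{10}$$

If the $\sigma_e$ are arbitrary patch fields and $r_e=\sigma_e-H_h$, then $\sigma|_K:=H_h+\mathcal S_K(r)$ defines an equilibrated field.

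*Proof of (10).* The tree path from the first node to $K$ uses only tetrahedra of $\omega_{e,K}$. Thus $m_e(K)=(r_e,w)$, where $w$ is the signed sum of the $w_F$ along this path. On a tetrahedron $T$ of the path, $3|T|w$ is either $\pm(x-x_{T,F})$ or a difference of two vertices of $T$. Hence $|w|\le h_T/(3|T|)$, and

$$|m_e(K)|\le\frac13\Big(\sum_{T\subset\omega_{e,K}}\frac{h_T^2}{|T|}\Big)^{1/2}\|r_e\|_{\omega_{e,K}}.$$

Also $\sum_e\|\nabla d_{e,K}\|_K\le2\sum_e\|r_e\|_K$ and $0\le\chi_e\le1$. Applying (5) to each $d_{e,K}$ gives (10).

*Proof of equilibration.* We show that $\sigma-H$ is an elementwise gradient whose potential has constant jumps, and that these jumps cancel around each free edge.

*Step 1: the jump constants.* Put $c_F=(E,w_F)$. For $e\subset F$, let $\epsilon_{Fe}=\pm1$ be the orientation of $e$ in $\partial F$. For a free edge, Stokes' theorem gives $\operatorname{curl}\psi_e=\sum_{F\supset e}\epsilon_{Fe}w_F$. So (2) reads

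$$\sum_{F\supset e}\epsilon_{Fe}c_F=0\qquad\text{for every free edge }e. \tag{11}$$

Write $\sigma_e-H=\nabla\phi_e$, with $\phi_e\in H^1(\omega_e)$ vanishing on $\Gamma_e$. Then $r_e=E+\nabla\phi_e$. Put $\gamma_e(K)=m_e(K)-\langle\phi_e\rangle_K$, so that $\gamma_e(\infty)=0$. By (7) and (8),

$$\gamma_e(K_F^+)-\gamma_e(K_F^-)=c_F \tag{12}$$

on every tree arc. If $\mathcal G_e$ is a path, these are all the arcs. If it is a cycle, the normals $\epsilon_{Fe}n_F$ all turn the same way around $e$. The increments of $\gamma_e$ around the cycle sum to zero, so (11) gives (12) on the remaining arc too.

*Step 2: the potential.* On $K$, the function $\phi_e+\gamma_e(K)-d_{e,K}$ has mean zero and gradient $\frac16\sum_{e'}r_{e'}-E$. It is therefore independent of $e$. Since $\sum_e\chi_e=1$ and $\sum_e\nabla\chi_e=0$, formula (9) becomes

$$\sigma-H=\nabla U_K\quad\text{on }K,\qquad U_K=\sum_{e\subset K}\chi_e\big(\phi_e+\gamma_e(K)\big)\in H^1(K).$$

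Set $U_\infty=0$. On a non-Dirichlet face $F$, only the three edges of $F$ contribute. For these edges, $\phi_e$ has no jump across $F$, or vanishes on $F$ in the Neumann case. Lemma 4 and (12) give

$$U_{K_F^+}-U_{K_F^-}=\sum_{e\subset F}\chi_e\,c_F=c_F\quad\text{on }F.$$

*Step 3: cancellation.* Let $v$ be smooth and vanish on $\Gamma_D$. Elementwise integration by parts and Stokes' theorem give

$$(\sigma-H,\operatorname{curl}v)=-\sum_Fc_F\int_F\operatorname{curl}v\cdot n_F=-\sum_e\Big(\sum_{F\supset e}\epsilon_{Fe}c_F\Big)\int_ev\cdot\tau_e .$$

Here $F$ runs over non-Dirichlet faces and $\tau_e$ is the unit tangent. For a free edge, the bracket vanishes by (11). On any other edge, $v=0$. By density, $\sigma$ satisfies (1). ∎

For every equilibrated $\sigma$, we have $(\mu E,\sigma-H)=(\operatorname{curl}(A-A_h),\sigma-H)=0$. This gives the Prager–Synge identity [17]

$$\|\sigma-H_h\|_{\mu,\Omega}^2=\|E\|_{\mu,\Omega}^2+\|\sigma-H\|_{\mu,\Omega}^2. \tag{13}$$

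**Corollary 6.** For arbitrary patch fields $\sigma_e$,

$$\|E\|_{\mu,\Omega}^2\le\sum_K\mu_K\Big(\sum_{e\subset K}\Lambda_{e,K}\|\sigma_e-H_h\|_{\omega_{e,K}}\Big)^2 .$$

In particular, the domain constant in the broken estimator of [2] can be replaced by explicit local numbers.

## 5. Proof of Theorem 1

It remains to construct good patch fields. We take $\sigma_e=\sigma_e^0+g_e$, where $\sigma_e^0$ accounts for $J_e$ and $g_e$ for $J-J_e$.

### 5.1 The polynomial part

Follow the sweep $K_1,\dots,K_n$. Let $\Sigma_i$ be the union of the faces joining $K_i$ to earlier nodes. Define $\sigma_e^0|_{K_i}$ as the minimizer of $\|y-H_h\|_{K_i}$ over $y\in\mathcal N_{p_e}$, subject to two constraints:

* $\operatorname{curl}y=J_e$;
* on each face of $\Sigma_i$, the tangential trace of $y$ equals that of $\sigma_e^0$ from the earlier neighbour, or zero if that neighbour is $\infty$.

The next lemma refines [2, Theorem 3.2] by controlling each initial segment of the sweep separately. This is what gives contrast robustness.

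**Lemma 7.** The field $\sigma_e^0\in X_e$ is well defined. For every $Y\in X_e$ with $\operatorname{curl}Y=J_e$ and every $K\in\mathcal T_e$,

$$\|\sigma_e^0-H_h\|_{\omega_{e,K}}\le C\|Y-H_h\|_{\omega_{e,K}}.$$

*Proof.* Such a field $Y$ exists by Lemma 8 below. We argue by induction along the sweep. Suppose that $\sigma_e^0-Y=\nabla\varphi$ on $K_1,\dots,K_{i-1}$, where $\varphi$ is elementwise $H^1$, has matching traces on shared faces, and vanishes on the faces in $\Gamma_e$.

We first find $z\in H^1(K_i)$ whose trace on $\Sigma_i$ is that of $\varphi$, or zero on Neumann faces, and such that

$$\|\nabla z\|_{K_i}\le C\|\sigma_e^0-Y\|_{K_1\cup\dots\cup K_{i-1}}. \tag{14}$$

If $\Sigma_i$ contains no interior face, take $z=0$. If $\Sigma_i$ is a single interior face, pull $\varphi$ back from the neighbour by a fan map with $m=1$.

In the remaining case, $\Sigma_i$ consists of two faces. The earlier nodes are connected, so $\mathcal G_e$ is a cycle and $i=n$. List the other tetrahedra in cyclic order starting from $K_n$, omitting $\infty$, and pull $\varphi$ back by the corresponding fan map. Traces match between consecutive slices; where $\infty$ was omitted, both are zero. The result has the required traces and satisfies (14).

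The field $Y+\nabla z$ has curl $J_e$ and the prescribed tangential traces on $\Sigma_i$. When two traces are prescribed, their components along $e$ agree. Indeed, this component is preserved across each earlier face and is zero on Neumann faces. So the prescribed traces are those of one element of $\mathcal N_{p_e}$.

Since $H_h|_{K_i}\in\mathcal P_{p_e}^3$, we can apply (T1) to $Y+\nabla z-H_h$. The constraint set is therefore nonempty, and

$$\|\sigma_e^0-H_h\|_{K_i}\le C\big(\|Y-H_h\|_{K_i}+\|\sigma_e^0-Y\|_{K_1\cup\dots\cup K_{i-1}}\big). \tag{15}$$

On $K_i$, write $\sigma_e^0-Y=\nabla\varphi$. Then $\varphi-z$ is constant on each face of $\Sigma_i$, and the constants agree by (N). Subtracting this constant from $\varphi$ on $K_i$ continues the induction. Since $n\le C$, iterating (15) proves the estimate. ∎

### 5.2 The remainder

Put the origin at the midpoint of $e$, let $j=J-J_e$, and define

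$$g_e(x)=\int_0^1t\,j(tx)\times x\,dt .$$

**Lemma 8.** We have $g_e\in X_e$ and $\operatorname{curl}g_e=j$. Moreover, $\|g_e\|_K\le2h_K\|j\|_K$ for $K\in\mathcal T_e$.

*Proof.* Since $tK\subset K$, we have $\|j(t\,\cdot)\|_K\le t^{-3/2}\|j\|_K$. The bound follows from $\int_0^1t^{-1/2}dt=2$.

Let $v\in\mathcal D_e$, extended by zero to the cone generated by $\omega_e$. For $s\ge1$, put $v_s(y)=s\,v(sy)$. Then

$$\partial_sv_s(y)=\nabla_y\big(y\cdot v(sy)\big)+s\,(\operatorname{curl}v)(sy)\times y .$$

The function $y\cdot v(sy)$ vanishes on $\partial\omega_e\setminus\Gamma_e$. Its gradient is orthogonal to $j$, because $\operatorname{div}j=0$ and $j\cdot n=0$ on $\Gamma_e$. Also $\|v_s\|=s^{-1/2}\|v\|\to0$ as $s\to\infty$. Hence

$$(j,v)=\int_1^\infty s\int_{\omega_e}(j(y)\times y)\cdot(\operatorname{curl}v)(sy)\,dy\,ds=(g_e,\operatorname{curl}v),$$

by the substitutions $x=sy$ and $t=1/s$. Now use (4). ∎

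### 5.3 Conclusion

The fields $\sigma_e=\sigma_e^0+g_e$ are patch fields. Let $\sigma$ be the equilibrated field given by Proposition 5. Part 1 follows from (13), and part 3 from the construction.

For part 2, apply Lemma 7 with $Y=H-g_e$. Together with Lemma 8, this gives

$$\|\sigma_e-H_h\|_{\omega_{e,K}}\le C\big(\|E\|_{\omega_{e,K}}+\|h(J-J_e)\|_{\omega_{e,K}}\big).$$

Insert this in (10), multiply by $\mu_K^{1/2}$, and use $\mu_K\le Q_e\,\mu$ on $\omega_{e,K}$.

For part 4, suppose the $r_e$ are polynomials on $K$. Then so are the $d_{e,K}$. The three planes $s_e=0$ cut $O$ into eight tetrahedra, and $\mathcal S_K(r)$ is a polynomial on each.

On a corner $K^a$, write $x=a+t(y-a)$, with $0<t<\frac12$ and $y$ in the face opposite $a$. Then $\chi_{ab}(x)=\lambda_b(y)$, so by (6) the field $t\,\mathcal S_K(r)$ is a polynomial in $(t,y)$. The Jacobian is a constant times $t^2$. Hence $\|\mathcal S_K(r)\|_{K^a}^2$ is the integral of a polynomial over a prism. This accounts for the twelve integrals.

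If all $J_e$ are restrictions of $J_h$, then each of the families $(\sigma_e^0-H_h)_e$ and $(g_e)_e$ has curl-free differences on $K$. Put $\eta_K^0=\|\mathcal S_K((\sigma_e^0-H_h)_e)\|_{\mu,K}$. Linearity of $\mathcal S_K$, (10) and Lemma 8 give the stated bound. ∎

## 6. Proof of Theorem 2

**The mesh.** Let $\Omega=(-R,R)^3$ with $R\ge1$ an integer, and let $D=(-1,1)^3$. Start from the Kuhn triangulation of the grid $\frac14\mathbb Z^3$. Let $a=(0,0,\frac12)$, $b=-a$ and $e=[a,b]$. Replace the tetrahedra in $D$ by:

* the cones from $a$ over the triangles of $\partial D\cap\{x_3\ge0\}$;
* the cones from $b$ over the triangles of $\partial D\cap\{x_3\le0\}$;
* the tetrahedra $[a,b,c,c']$, where $[c,c']$ is a mesh edge in $\partial D\cap\{x_3=0\}$.

Take $R=1$ for (a)–(c). We use two configurations.

*Edge configuration.* Let $K^\pm=[a,b,(\pm1,0,0),(\pm1,\frac14,0)]$. Let $T^\pm$ be the tetrahedron of the first type that shares a face with $K^\pm$. Let $W^\pm$ consist of $K^\pm$, $T^\pm$ and their face neighbours in $D$. Put $\lambda=\lambda_a+\lambda_b$.

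*Vertex configuration.* Let $T^\pm$ be the cone from $a$ over a triangle of $\partial D$ with vertex $(\pm1,0,\frac12)$. Let $W^\pm$ consist of $T^\pm$ and its edge neighbours. Put $\lambda=\lambda_a$.

All vertices of $W^\pm$ other than $a$ and $b$ lie in the plane $x_1=\pm1$. The closures of $W^+$ and $W^-$ meet only in $e$ in the edge configuration, and only in $a$ in the vertex configuration.

**The current.** Let $L_k$ be the Legendre polynomials on $[0,1]$, normalized by $L_k(1)=1$. Put $\theta=\frac12(L_{p+2}+L_{p+3})$ and $f=\theta(\lambda)$. Then $\theta(0)=0$, $\theta(1)=1$ and $\theta\perp\mathcal P_{p+1}$. So $f$ vanishes outside $D$ and on $\partial D$, and it equals $1$ on $e$ or at $a$, respectively.

The function $f$ is orthogonal to $\mathcal P_p$ on every face. Indeed, on a face where $\lambda\not\equiv0$, the integral of an element of $\mathcal P_p$ over the segment $\{\lambda=t\}$ is a polynomial in $t$ of degree at most $p+1$. Consequently,

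$$(\nabla f,\operatorname{curl}v)_K=\int_{\partial K}f\operatorname{curl}v\cdot n=0\qquad\text{for all }K\text{ and }v\in\mathcal N_p. \tag{16}$$

Define a conforming field $G_0$, elementwise in $\mathcal N_{p+2}$, as follows. Give it the degrees of freedom of $\nabla f$ on the edges, faces and cells of $W^+$, and set all others to zero. The tangential derivatives of $f$ vanish on $\partial D$, and also along $e$ in the edge configuration. Hence $G_0=\nabla f$ on $W^+$, $G_0=0$ on $W^-$ and outside $D$, and $G_0\times n=0$ on $\partial\Omega$.

On each remaining tetrahedron of $D$, subtract the quartic bubble times an element of $\mathcal P_p^3$, chosen to make the result orthogonal to $\mathcal P_p^3$. Call the resulting field $G$, and put $J=\operatorname{curl}G$.

This current is admissible, has degree at most $p+3$, and vanishes on $W^\pm$ and outside $D$. By (16), $(J,v_h)=(G,\operatorname{curl}v_h)=0$ for every conforming Nédélec field $v_h$ of degree $p$. Thus $A_h=0$ is a Galerkin solution for every $\mu$. The equilibrated fields are exactly

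$$\sigma=G+\nabla U,\qquad U\in H_0^1(\Omega).$$

**Proof of (a).** Use the edge configuration. Subtract the output of the rule for the data $(0,0)$ from its output for $(J,0)$. The difference is equilibrated for $J$ and vanishes on $K^\pm\cup T^\pm$. Each of these two sets is face-connected and has a face on $\partial\Omega$. Therefore $U=-f$ on $K^+$ and $U=0$ on $K^-$. Since $f=1$ on $e$, this contradicts (N).

**Proof of (b).** In the vertex configuration, the same subtraction gives an equilibrated field vanishing on $T^\pm$. For any such field, $U=-f$ on $T^+$ and $U=0$ on $T^-$.

Consider a small shell $\{r<|x-a|<2r\}$. There $U\le-\frac12$ on a fixed fraction of the volume, and $U=0$ on another fixed fraction. The scaled Poincaré inequality gives $\int|\nabla U|^3\ge c>0$ over the shell, with $c$ independent of $r$. Summing over dyadic shells shows that $\nabla U\notin L^3$. As $G$ is bounded, one of the two outputs is not in $L^3$.

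**Proof of (c).** In the vertex configuration, let $\mu_M=M$ on $T^+\cup T^-$ and $\mu_M=1$ elsewhere. Each edge belongs to at most one of $T^\pm$. If it is a boundary edge, that tetrahedron is adjacent to $\infty$. So $\mu_M$ is quasi-monotone around every edge.

The field of Theorem 1 for $\mu=1$ is equilibrated and vanishes on $T^\pm$, by locality. By (13), the error is therefore bounded independently of $M$.

The equilibrated piecewise polynomials of degree at most $q$, if there are any, form a finite-dimensional affine space. By the proof of (b), none of them vanishes on $T^+\cup T^-$. Their $L^2$ norms on that set thus have a positive lower bound, and their weighted norms are at least a constant times $M^{1/2}$. By contrast, Theorem 1 with $p_e=p+3$ gives bounded effectivity.

**Proof of (d).** Use the edge configuration with $R$ large. Let

$$Z^\pm=K^\pm\cup T^\pm\cup\{1<\pm x_1<R,\ 0<x_2,x_3<\tfrac14\}.$$

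Each set is face-connected and has a face on $\partial\Omega$. Let $\mu'=M$ on $Z^+\cup Z^-$ and $\mu'=1$ elsewhere. Define $\mu''$ in the same way, after removing from $Z^+$ its last grid cube, the one touching $\partial\Omega$. By (13), the error is the smallest weighted norm of an equilibrated field.

For $\mu'$, the error tends to infinity with $M$. Otherwise a weak limit of minimizers would be an equilibrated field vanishing on $Z^\pm$, which is impossible as in (a).

For $\mu''$, the error stays bounded. To see this, let $U$ be the continuous piecewise polynomial of degree $p+3$ equal to $1-f$ at the Lagrange nodes of the shortened $Z^+$, and zero at all other nodes. Since $1-f=0$ on $e$, $U$ vanishes on $Z^-$ and on $\partial\Omega$. So $G+\nabla U$ is equilibrated and vanishes wherever $\mu''=M$.

For large $R$, no $\ell$-layer neighbourhood meets both $D$ and the removed cube. Every indicator is then the same for $\mu'$ and $\mu''$, while the ratio of the errors is unbounded. ∎

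## 7. Proof of Theorem 3

**Lemma 9.** For $v\in\mathcal D_e$ there is $w\in H^1(\omega_e)^3$, vanishing on $\partial\omega_e\setminus\Gamma_e$, with $\operatorname{curl}w=\operatorname{curl}v$ and $\|\nabla w\|_{\omega_e}\le C\|\operatorname{curl}v\|_{\omega_e}$.

*Proof.* Number the tetrahedra $T_1,\dots,T_n$ consecutively around $e$. Let $F_{i-1}$ and $F_i$ be the faces of $T_i$ containing $e$, so that $F_n=F_0$ for an interior edge. If $e$ is not free, arrange that $F_0$ is a Dirichlet face.

Start with $v_1=v$. Suppose $v_i\in H(\operatorname{curl},\omega_e)$ vanishes on $T_1,\dots,T_{i-1}$ and has zero tangential trace on $\partial\omega_e\setminus\Gamma_e$. Apply (T2) on $T_i$, with $\Sigma$ consisting of the faces that lie in $\partial\omega_e\setminus\Gamma_e$ or are shared with an earlier $T_j$. This gives $v_i=w_i+\nabla z_i$ on $T_i$.

Extend $z_i$ and each component of $w_i$ by zero to the earlier tetrahedra. If $i<n$, extend them to $T_{i+1},\dots,T_n$ by the inverse of the fan map that fixes $F_i$ and sends $F_{i-1}$ to $F_n$. The extensions vanish on all faces not containing $e$. They also vanish on $F_n$, unless $i=1$ and $e$ is free. In that case either $F_n$ is a Neumann face, or $F_n=F_0$ and the fan map is the identity there.

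In all cases, $w_i$ and $z_i$ are in $H^1(\omega_e)$ and vanish on $\partial\omega_e\setminus\Gamma_e$, and $\|\nabla w_i\|_{\omega_e}\le C\|\operatorname{curl}v_i\|_{\omega_e}$. Put $v_{i+1}=v_i-w_i-\nabla z_i$ and continue. After $n\le C$ steps the remainder is zero, and $w=\sum_iw_i$ has the required properties. ∎

**The upper bound.** Let $w\in H^1(\Omega)^3$ vanish on $\Gamma_D$. Integration by parts gives the identity of [1, Theorem 5.1], and (T3) then gives the inequality in

$$(E,\operatorname{curl}w)=\sum_k\big[(J_k-\operatorname{div}S^k,w_k)-(S^k+u^k\times H_h,\nabla w_k)\big]\le\sum_K\zeta_K\|\nabla w\|_K .$$

Let $r_e$ be the $L^2(\omega_e)$-projection of $E$ onto the closure of $\operatorname{curl}\mathcal D_e$. By (4), $H_h+r_e$ is a patch field. Apply the last inequality to the zero extensions of the fields in Lemma 9. This yields

$$\|r_e\|_{\omega_e}=\sup_{v\in\mathcal D_e,\ \operatorname{curl}v\ne0}\frac{(E,\operatorname{curl}v)}{\|\operatorname{curl}v\|}\le C\Big(\sum_{K\in\mathcal T_e}\zeta_K^2\Big)^{1/2}.$$

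Corollary 6 now gives $\|E\|\le C\zeta$.

**The counterexample.** Let the mesh consist of the single tetrahedron $K=\Omega$ with vertices $0,u^1,u^2,\varepsilon u^3$. Take $\Gamma_D=\partial\Omega$, $J=u^3$ and degree $0$. Then $A_h=0$.

Let $\mathcal M g$ be the field of least norm with divergence $g$ in the Raviart–Thomas space of degree $1$ on $K$. The edge problems of [1] have no boundary constraint here, so each is solved by the linear map $\mathcal M$. By the vector partition of unity used in [1], they recombine to $S^k=\mathcal MJ_k$. The oscillation vanishes, and $\zeta=\|\mathcal M1\|$.

Let $\beta=\sum_i|\nabla\lambda_i|^2=4+2\varepsilon^{-2}$. The affine field $\beta^{-1}\sum_i\lambda_i\nabla\lambda_i$ has divergence one. Using $\langle\lambda_i\lambda_j\rangle_K=(1+\delta_{ij})/20$ and $\sum_i\nabla\lambda_i=0$, we get

$$\zeta^2\le\frac{|K|}{20\beta}.$$

For a lower bound on the error, test (1) with $v=Bu^3$, where $B=\lambda_0\lambda_1\lambda_2\lambda_3$. We have $\langle B\rangle_K=1/840$ and $\langle B^2/(\lambda_i\lambda_j)\rangle_K=(1+\delta_{ij})/15120$. Since $\sum_i\big((\partial_1\lambda_i)^2+(\partial_2\lambda_i)^2\big)=4$, it follows that $\|\operatorname{curl}v\|^2=|K|/3780$. Hence

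$$\|E\|^2\ge\frac{(J,v)^2}{\|\operatorname{curl}v\|^2}=\frac{3|K|}{560},\qquad\frac{\zeta^2}{\|E\|^2}\le\frac{14\varepsilon^2}{3(1+2\varepsilon^2)}.$$

The last bound equals $7/9$ for $\varepsilon=\frac12$, and it tends to zero with $\varepsilon$. ∎

**Remark.** The arXiv version of [1] states that one may take $C_{L,\Omega}=1$ on convex domains with $\Gamma_D=\partial\Omega$. The example shows that this needs correction. The classical lifting with constant one has zero tangential trace, whereas the identity in [1] requires the full trace to vanish. The bound of Theorem 1 uses no such lifting.
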